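\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bch}{\operatorname{bch}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\skein}[1]{\mathcal{S}(#1)}
\newcommand{\cskein}[1]{\widehat{\mathcal{S}}(#1)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Spt}{\widetilde{\mathrm{Sp}}}

\begin{document}

\title[Lifts of Dehn twists and the Torelli group]
{Lifts of Dehn twists and the skein embedding of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsuji's theorem that the Torelli group of a surface
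with one boundary component embeds in the completed Kauffman bracket skein
algebra. The proof lifts Dehn twists to a simply connected Lie group and uses
no presentation of the Torelli group.
\end{abstract}

\maketitle

\section{Introduction}

Skein algebras quantize Lie algebras of loops on a surface, as Turaev showed in
\cite{Tu}. Kawazumi and Kuno \cite{KK} and Massuyeau and Turaev \cite{MT}
expressed the logarithm of a Dehn twist in terms of loops, and Tsuji \cite{T1}
found the skein version of their formula. He attached to each simple closed curve
$c$ on a surface $\Sigma$ an element $L(c)$ of the completed Kauffman bracket
skein algebra $\cskein{\Sigma}$ such that
\[
t_c=\exp\sigma(L(c))
\]
on the completed skein modules. Here $\sigma$ is the action by normalized
commutators.

Suppose that $\partial\Sigma$ is a circle. The third term $F^3$ of Tsuji's
filtration of $\cskein{\Sigma}$ is a group under the Baker--Campbell--Hausdorff
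series $\bch$. The main theorem of \cite{T3} states that the Torelli group
$\mathcal I(\Sigma)$ admits an injective homomorphism
$\zeta:\mathcal I(\Sigma)\to(F^3,\bch)$ with
\begin{align*}
\zeta(t_c)&=L(c) &&\text{($c$ separating)},\\
\zeta(t_at_b^{-1})&=L(a)-L(b) &&\text{($a,b$ disjoint and homologous)},\\
\zeta([t_a,t_b])&=\bch(L(a),L(b),-L(a),-L(b)) &&(\mu([a],[b])=0),
\end{align*}
where $\mu$ is the intersection form. The difficulty is to show that these
values respect all relations of $\mathcal I(\Sigma)$. The Dehn twist formula
does not decide this, because $\sigma$ annihilates scalars. Tsuji uses Putman's
infinite presentation of the Torelli group \cite{Pu09} and verifies its twelve
families of relations: eight formal ones and the lantern, crossed lantern,
Witt--Hall and commutator shuffle relations. The survey \cite{KMT} refers to the
same proof, and we know of no other.

Our purpose is to prove the theorem without knowing the relations of
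$\mathcal I(\Sigma)$. Let $G$ be the simply connected Lie group with Lie algebra
$(F^2/F^n)\otimes\R$. It contains the group $F^3/F^n$, scalars included, and every
Dehn twist has a lift $T_c=\exp L(c)$ in $G$. We can therefore work in the whole
mapping class group, which is presented by four classical relations
\cite{Ge,Luo}. The lifts satisfy three of them. The fourth fails by a single
central element $z$, so every relation among Dehn twists lifts to a power of $z$.
Now $G$ maps to the universal cover of the symplectic group. This map kills
$F^3/F^n$ and sends $z$ to an element of infinite order. A relation among the
three kinds of elements above thus lifts to $1$, which is the theorem.

The lantern relation is the only relation that takes any work in the skein
algebra, and $z$ is never computed. The argument is the same for every genus
$g\geq1$. From \cite{T1,T2} we quote the Dehn twist formula and the basic
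properties of the filtration, on which \cite{T3} also rests. We use no result of
\cite{T3}.

Several ideas are borrowed. The lantern identity is proved in \cite{T3}, and our
proof of Lemma \ref{lemm_planar} adapts Tsuji's device of exchanging two copies
of a surface inside a larger one. Lemma \ref{lemm_continuous} is also his
\cite{T1}. Lifting the relations among Dehn twists is the usual way to identify
the central extension attached to a projective representation; see
Masbaum--Roberts \cite{MR}, Gervais \cite{Ge}, Funar--Kashaev \cite{FK} and, for
stated skein algebras, Moulai \cite{Mo}. The universal cover of the symplectic
group plays a related role in Hain's work on completions of the Torelli group;
see \cite[Section 8]{HL}. What we add is the group $G$, which makes this method
apply to $\zeta$.

Section \ref{section_review} collects the background, and Section
\ref{section_Torelli} contains the proof.

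\tableofcontents

\section{Definitions and review}
\label{section_review}

Surfaces are compact, connected and oriented, with non-empty boundary, and
embeddings preserve orientation. A \emph{curve} is an unoriented simple closed
curve up to isotopy; it may bound a disk or be parallel to the boundary. We write
$I=[0,1]$ and $H=H_1(\Sigma;\Q)$, and $[c]\in H$ is the class of $c$ with either
orientation. The mapping class group $\M(\Sigma)$ fixes $\partial\Sigma$
pointwise. We choose the sign of $\mu$ so that $t_c$ acts on $H$ as $1+N_c$, where
\[
N_c(v)=\mu([c],v)\,[c].
\]

\subsection{Skein algebras and modules}

For a finite set $J\subset\partial\Sigma$, the skein module $\skein{\Sigma,J}$ is
spanned over $\Q[A^{\pm1}]$ by the unoriented framed tangles in $\Sigma\times I$
with one endpoint over each point of $J$. The relations are those of the Kauffman
bracket: a crossing is $A$ times one smoothing plus $A^{-1}$ times the other, and
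a trivial circle is $-A^2-A^{-2}$. Stacking makes
$\skein{\Sigma}=\skein{\Sigma,\emptyset}$ an algebra, generated by curves, and
makes $\skein{\Sigma,J}$ a bimodule. The formulas
\[
[x,y]=\frac{xy-yx}{-A+A^{-1}},\qquad \sigma(x)(v)=\frac{xv-vx}{-A+A^{-1}}
\]
define a Lie bracket on $\skein{\Sigma}$ and a Lie action on $\skein{\Sigma,J}$
\cite[Section 3]{T1}.

\subsection{Completion and filtration}

Let $\m$ be the kernel of the algebra homomorphism $\skein{\Sigma}\to\Q$ that
sends $A$ to $-1$ and every knot to $-2$. The $\m$-adic completions are denoted
by $\cskein{\Sigma}$ and $\cskein{\Sigma,J}$. The operations above extend to
them, and an embedding of surfaces induces a continuous homomorphism of algebras
and of Lie algebras. We also need embeddings of thickened surfaces.

\begin{lemm}[cf.\ {\cite[Section 5]{T1}}]
\label{lemm_continuous}
The linear map $\skein{\Sigma}\to\skein{\Sigma'}$ induced by an embedding
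$\Sigma\times I\to\Sigma'\times I$ is continuous.
\end{lemm}

\begin{proof}
For a link $K$ with $|K|$ components, put
$\{K\}=\sum_{K'\subset K}2^{|K|-|K'|}K'$, summed over all sublinks. If $K$ is a
stack of knots $K_i$, then $\{K\}=\prod_i(K_i+2)\in\m^{|K|}$. Changing a crossing
between two different components changes $\{K\}$ by
$\pm(A-A^{-1})(\{K^0\}-\{K^\infty\})$, where the smoothings $K^0$ and $K^\infty$
have $|K|-1$ components. By induction, $\{K\}\in\m^{|K|}$ for every $K$. Since
knots generate the algebra, it follows that $\m^k$ is the $\Q[A^{\pm1}]$-span of
the elements $(A+1)^i\{K\}$ with $i+|K|\geq k$. Embeddings preserve this
description.
\end{proof}

Tsuji \cite{T2} defines a decreasing $\M(\Sigma)$-invariant filtration
$F^n=F^n\cskein{\Sigma}$ in which $F^{2k}$ is the closure of $\m^k$.

\begin{prop}[{\cite[Lemma 3.4, Theorem 4.1, Section 5]{T2}}]
\label{prop_filtration}
We have $[F^i,F^j]\subset F^{i+j-2}$ and $\dim_\Q F^2/F^4<\infty$. There is a
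linear isomorphism $F^2/F^3\cong\Q\oplus S^2H$ that sends $A+1$ to $(1,0)$ and
$c+2$ to $(0,\frac12[c]^2)$ for every curve $c$.
\end{prop}

Since $\m^k/\m^{k+1}$ is a quotient of $(\m/\m^2)^{\otimes k}$, each $F^2/F^n$ is
a finite-dimensional Lie algebra.

\subsection{Dehn twists}

For a curve $c$, the expression
\[
L(c)=\frac{-A+A^{-1}}{4\log(-A)}\Bigl(\arccosh\Bigl(-\frac c2\Bigr)\Bigr)^2
-(-A+A^{-1})\log(-A)
\]
is a power series in $A+1$ and $c+2$, congruent to $-\frac12(c+2)$ modulo $F^4$.
Hence
\begin{equation}
\label{eq_leading}
L(c)\bmod F^3=(0,-\tfrac14[c]^2).
\end{equation}
If $c$ bounds a disk, then $-c/2=\cosh(2\log(-A))$, so $L(c)=0$.

\begin{thm}[{\cite[Theorem 4.1]{T1}, \cite[Corollary 2.4]{T2}}]
\label{thm_twist}
For all $c$ and $J$, the twist $t_c$ acts on $\cskein{\Sigma,J}$ as
$\exp\sigma(L(c))$. If $\partial\Sigma$ is connected and $J$ has two points, the
action of $\M(\Sigma)$ on $\cskein{\Sigma,J}$ is faithful.
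\end{thm}

Let $\W(\Sigma)$ be the free group with one generator $D_c$ for each curve $c$,
and define $t:\W(\Sigma)\to\M(\Sigma)$ by $t(D_c)=t_c$. We use Luo's form of the
presentation of Gervais \cite{Ge}.

\begin{thm}[\cite{Luo}]
\label{thm_presentation}
The map $t$ is onto. Its kernel is normally generated by the following words:
\begin{enumerate}
\item $D_c$, where $c$ bounds a disk;
\item $D_aD_bD_a^{-1}D_{t_a(b)}^{-1}$, where $a$ and $b$ cross at most once;
\item the lantern relators, each of which is the image of a word in the kernel of
$t:\W(P)\to\M(P)$ under an embedding of the four-holed sphere $P$ in $\Sigma$;
\item $(D_aD_bD_a)^4D_d^{-1}$, where $a$ and $b$ cross exactly once and $d$ is the
boundary of a regular neighborhood of $a\cup b$.
\end{enumerate}
\end{thm}

\subsection{The Baker--Campbell--Hausdorff series}

Call a set $\mathcal C$ of curves \emph{isotropic} if $\mu([a],[b])=0$ for all
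$a,b\in\mathcal C$. For such a set, put
$\n(\mathcal C)=F^3+\sum_{c\in\mathcal C}\Q L(c)$.

\begin{prop}[{\cite[Corollary 5.16, Proposition 5.17]{T2}}]
\label{prop_nilpotent}
Fix $i$, $J$ and an isotropic set $\mathcal C$. Every sufficiently long composite
of operators $\sigma(x)$ with $x\in\n(\mathcal C)$ vanishes on $F^i/F^{i+1}$ and
on $\skein{\Sigma,J}/\m\skein{\Sigma,J}$.
\end{prop}

By the Leibniz rule, the same holds on each
$\skein{\Sigma,J}/\m^k\skein{\Sigma,J}$. For $a,b\in\mathcal C$, the twist $t_a$
fixes $L(b)$ modulo $F^3$ by \eqref{eq_leading}, so
$[L(a),L(b)]=(\log t_a)L(b)\in F^3$. Thus $\n(\mathcal C)$ is a Lie algebra,
abelian modulo $F^3$ and nilpotent modulo each $F^n$. It is a group under
\[
\bch(x,y)=x+y+\tfrac12[x,y]+\cdots,
\]
and $x\mapsto\exp\sigma(x)$ is an action of this group on $\cskein{\Sigma,J}$.
This applies in particular to $F^3=\n(\emptyset)$.

Call a word $w=D_{c_1}^{e_1}\cdots D_{c_k}^{e_k}$ \emph{isotropic} if
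$\{c_1,\dots,c_k\}$ is isotropic, and in that case put
$L(w)=\bch(e_1L(c_1),\dots,e_kL(c_k))$. Theorem \ref{thm_twist} gives
\begin{equation}
\label{eq_action}
\exp\sigma(L(w))=t(w)\quad\text{on }\cskein{\Sigma,J}.
\end{equation}

Finally we recall some textbook Lie theory. Every finite-dimensional real Lie
algebra $\mathfrak g$ is the Lie algebra of a simply connected Lie group $G$, and
homomorphisms from $\mathfrak g$ integrate to $G$. For a nilpotent algebra $\n$,
this group is $(\n,\bch)$. A connected normal Lie subgroup of a simply connected
Lie group is simply connected \cite[Sections 3.6, 3.15 and 3.18]{Va}. Together
these facts give the following.

\begin{prop}
\label{prop_Lie}
Let $G$ be a simply connected Lie group and $\n$ a nilpotent subalgebra of its Lie
algebra. Then $\exp:(\n,\bch)\to G$ is a homomorphism. It is injective if $\n$ is
an ideal.
\end{prop}

\section{The Torelli group and the Johnson homomorphism}
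\label{section_Torelli}

From now on, $\Sigma$ has genus $g\geq1$ and one boundary component. Its Torelli
group $\mathcal I(\Sigma)$ is the kernel of the action of $\M(\Sigma)$ on $H$.

\subsection{The group $I\skein{\Sigma}$}

A \emph{Torelli word} is a word of one of the following forms:
\begin{itemize}
\item $D_c$, with $c$ separating;
\item $D_aD_b^{-1}$, with $a$ and $b$ disjoint and $[a]=\pm[b]$;
\item $D_aD_bD_a^{-1}D_b^{-1}$, with $\mu([a],[b])=0$.
\end{itemize}
A Torelli word $w$ is isotropic and has $t(w)\in\mathcal I(\Sigma)$. The element
$L(w)$ is the value of $\zeta(t(w))$ proposed in the introduction. It lies in
$F^3$ by \eqref{eq_leading}, because $\bch$ on $\n(\mathcal C)$ is addition
modulo $F^3$.

\begin{df}
The group $I\skein{\Sigma}$ is the subgroup of $(F^3,\bch)$ generated by the
elements $L(w)$ for all Torelli words $w$.
\end{df}

\subsection{The homomorphism $\theta$}

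This is the easy direction, and we argue as Tsuji does.

\begin{prop}
\label{prop_theta}
There is a surjective homomorphism $\theta:I\skein{\Sigma}\to\mathcal I(\Sigma)$
with $\theta(L(w))=t(w)$ for every Torelli word $w$. For all $x$ and $J$, the
class $\theta(x)$ acts on $\cskein{\Sigma,J}$ as $\exp\sigma(x)$.
\end{prop}

\begin{proof}
Write $x=\bch(e_1L(w_1),\dots,e_kL(w_k))$ with Torelli words $w_i$ and
$e_i=\pm1$. By \eqref{eq_action}, $\exp\sigma(x)$ is the action of
$t(w_1^{e_1}\cdots w_k^{e_k})$. By faithfulness, this mapping class depends only
on $x$, and we call it $\theta(x)$. The resulting homomorphism is onto because
separating twists and bounding pair maps generate $\mathcal I(\Sigma)$, by the
Birman--Powell theorem; see \cite[Theorem 1.3]{Pu07}.
\end{proof}

\subsection{The homomorphism $\zeta$}

We now show that $\theta$ is injective. The first lemma takes care of the lantern
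relation. On a surface of genus $0$, every word is isotropic.

\begin{lemm}
\label{lemm_planar}
Let $P$ be a disk with three holes. If $w\in\W(P)$ and $t(w)=1$, then $L(w)=0$
in $\cskein{P}$.
\end{lemm}

\begin{proof}
In the plane, take the rectangle $R=[3,16]\times[-1,0]$. For $i=1,2,3$, attach
thin bands $\alpha_i$ and $\beta_i$ to $R$ along the upper semicircles with
diameters $[4i,4i+2]$ and $[4i+1,4i+3]$, letting $\beta_i$ pass over $\alpha_i$.
This gives a surface $X$ of genus $3$ with one boundary component, immersed in
the plane. Realize $P$ as a large disk containing this figure, with a small hole
around each point $(4i+\frac12,\frac14)$. The $i$th hole is inside the arch
$\alpha_i$ and outside all the arches $\beta_j$. The immersion $p:X\to P$ lifts,
by raising the bands $\beta_i$, to an embedding $r:X\times I\to P\times I$.

The subsurfaces $P_\alpha=R\cup\bigcup_i\alpha_i$ and
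$P_\beta=R\cup\bigcup_i\beta_i$ of $X$ are disks with three holes, and $p$ embeds
each of them. The complement of $p(P_\alpha)$ is a collar of $\partial P$,
whereas $p(P_\beta)$ lies in a disk in $P$. Choose embeddings
$j_\alpha,j_\beta:P\to X$ whose images are $P_\alpha$ and $P_\beta$ with boundary
collars removed, such that $pj_\alpha$ is isotopic to $\id_P$. Both images have
connected complement in $X$, since the bands of the other family join the inner
collars to the outer one. By the classification of surfaces, there is
$f\in\M(X)$ with $fj_\alpha=j_\beta$.

Put $y=j_{\alpha*}L(w)=L(j_\alpha w)$. By \eqref{eq_action}, $\exp\sigma(y)$ is
the identity of $\cskein{X}$. Since $\sigma(y)$ is nilpotent modulo each $F^n$,
it is zero. So $[L(c),y]=0$ for all curves $c$ in $X$. By Theorem
\ref{thm_twist}, all Dehn twists fix $y$, and hence $y=f_*y=j_{\beta*}L(w)$.
Apply $r_*$, which extends to the completions by Lemma \ref{lemm_continuous}:
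\[
L(w)=r_*j_{\alpha*}L(w)=r_*j_{\beta*}L(w)=(pj_\beta)_*L(w)=L(pj_\beta w).
\]
Every curve in the word $pj_\beta w$ bounds a disk, so the last term is $0$.
\end{proof}

Fix $n\geq3$, and let $G$ be the simply connected Lie group with Lie algebra
$\mathfrak g=(F^2/F^n)\otimes_\Q\R$. For $x\in F^2$, we write $\exp x\in G$ for
the exponential of its class in $\mathfrak g$. Define a homomorphism
\[
T:\W(\Sigma)\to G,\qquad T(D_c)=T_c=\exp L(c).
\]
Proposition \ref{prop_Lie}, applied to $(\n(\mathcal C)/F^n)\otimes\R$, shows that
\begin{equation}
\label{eq_lift}
T(w)=\exp L(w)\quad\text{for every isotropic word }w.
\end{equation}
Choose curves $a,b,d$ as in Theorem \ref{thm_presentation}(4), and put
$z=(T_aT_bT_a)^4T_d^{-1}$.

\begin{lemm}
\label{lemm_cyclic}
If $w\in\W(\Sigma)$ and $t(w)=1$, then $T(w)$ is a power of $z$.
\end{lemm}

\begin{proof}
For any two curves $c$ and $c'$, the Dehn twist formula gives
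\[
T_cT_{c'}T_c^{-1}=\exp\bigl(e^{\ad L(c)}L(c')\bigr)=\exp L(t_c(c'))=T_{t_c(c')}.
\]
Therefore
\begin{equation}
\label{eq_conjugation}
T(u)\,T_c\,T(u)^{-1}=T_{t(u)(c)}\qquad\text{for all }u\in\W(\Sigma).
\end{equation}
Consider the relators of Theorem \ref{thm_presentation}. The map $T$ kills those
of type (1) because $L(c)=0$, those of type (2) by \eqref{eq_conjugation}, and
those of type (3) by Lemma \ref{lemm_planar} and \eqref{eq_lift}. The group
$\M(\Sigma)$ acts transitively on ordered pairs of curves that cross once. So by
\eqref{eq_conjugation}, $T$ sends each relator of type (4) to a conjugate of $z$
in $T(\W(\Sigma))$. Finally, $z$ is central in $T(\W(\Sigma))$, by
\eqref{eq_conjugation} with $u=(D_aD_bD_a)^4D_d^{-1}$.
\end{proof}

\begin{lemm}
\label{lemm_infinite}
If $z^k=\exp x$ for some $x\in F^3$, then $k=0$.
\end{lemm}

\begin{proof}
Since $N_c$ is quadratic in $[c]$, Proposition \ref{prop_filtration} and
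\eqref{eq_leading} give a linear map $\nu:F^2/F^3\to\mathfrak{sp}(H)$ with
$\nu(A+1)=0$ and $\nu(L(c))=N_c$ for all $c$. Every primitive homology class is
represented by a curve, so the elements $L(c)$ and the central element $A+1$ span
$F^2/F^3$. The Dehn twist formula and the identity
$N_{t_c(c')}=e^{N_c}N_{c'}e^{-N_c}$ now give
\[
\nu\circ e^{\ad L(c)}=e^{\ad N_c}\circ\nu .
\]
Both $\ad L(c)$ and $\ad N_c$ are nilpotent, so we may take logarithms and obtain
$\nu\circ\ad L(c)=\ad N_c\circ\nu$. Thus $\nu$ is a Lie algebra homomorphism. It
integrates to a homomorphism $\pi$ from $G$ to the universal cover $\Spt$ of
$\mathrm{Sp}(H\otimes\R)$. We have $\pi(\exp x)=1$, and $\pi(T_d)=1$ because
$[d]=0$. Hence $\pi(T_aT_bT_a)^{4k}=1$.

It remains to recall why $\pi(T_aT_bT_a)$ has infinite order. Let $V$ be the real
symplectic plane spanned by $[a]$ and $[b]$. The inclusion
$\mathrm{SL}(V)\subset\mathrm{Sp}(H\otimes\R)$ restricts to
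$\mathrm U(1)\subset\mathrm U(g)$ on maximal compact subgroups, so it is an
isomorphism on fundamental groups. Thus the universal cover of $\mathrm{SL}(V)$
is a subgroup of $\Spt$. This subgroup contains $\pi(T_a)$ and $\pi(T_b)$, and it
acts on the line that covers the circle of rays in $V$. Since
$\mu(v,N_cv)=-\mu([c],v)^2$, the flows of $N_a$ and $N_b$ turn rays weakly in the
same direction, and no ray is stationary for both. Therefore $\pi(T_aT_bT_a)$
moves every point of the line strictly in that direction, and has infinite order.
\end{proof}

We can now prove the main theorem of \cite{T3}.

\begin{thm}
\label{thm_main}
For every $g\geq1$, the map $\theta:I\skein{\Sigma}\to\mathcal I(\Sigma)$ is an
isomorphism. Its inverse is an injective homomorphism
$\zeta:\mathcal I(\Sigma)\to(F^3\cskein{\Sigma},\bch)$ with $\zeta(t(w))=L(w)$ for
every Torelli word $w$. Each $\xi\in\mathcal I(\Sigma)$ acts on every
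$\cskein{\Sigma,J}$ as $\exp\sigma(\zeta(\xi))$.
\end{thm}

\begin{proof}
By Proposition \ref{prop_theta}, only injectivity remains. Let
$x=\bch(e_1L(w_1),\dots,e_kL(w_k))$ lie in $\ker\theta$, where the $w_i$ are
Torelli words, and put $w=w_1^{e_1}\cdots w_k^{e_k}$. Then $t(w)=1$. By
Proposition \ref{prop_Lie} and \eqref{eq_lift}, we have $\exp x=T(w)$. This is a
power of $z$ by Lemma \ref{lemm_cyclic}, so it equals $1$ by Lemma
\ref{lemm_infinite}. Since $(F^3/F^n)\otimes\R$ is a nilpotent ideal of
$\mathfrak g$, Proposition \ref{prop_Lie} gives $x\in F^n$. This holds for every
$n\geq3$, so $x=0$.
\end{proof}

\subsection{The first Johnson homomorphism}

For completeness, we repeat Tsuji's computation of the leading term of $\zeta$.
By \cite[Sections 3 and 4]{T2}, there are a class function
$\langle\,\cdot\,\rangle:\pi_1(\Sigma)\to F^2/F^4$ and an isomorphism
$\lambda:\wedge^3H\to F^3/F^4$ such that $\langle\gamma\rangle=c+2$ whenever the
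curve $c$ represents $\gamma$, and
\begin{equation}
\label{eq_commutator}
\langle uvu^{-1}v^{-1}\gamma\rangle-\langle\gamma\rangle
=2\lambda([u]\wedge[v]\wedge[\gamma])
\qquad(u,v,\gamma\in\pi_1(\Sigma)).
\end{equation}

\begin{cor}
The map $\xi\mapsto\lambda^{-1}(\zeta(\xi)\bmod F^4)$ is the first Johnson
homomorphism $\tau:\mathcal I(\Sigma)\to\wedge^3H$.
\end{cor}

\begin{proof}
The map is a homomorphism because $[F^3,F^3]\subset F^4$, so it suffices to
compare values on generators. Represent a bounding pair $c_1,c_2$ by $\gamma$ and
$\bigl(\prod_i[u_i,v_i]\bigr)\gamma$, where the $u_i,v_i$ are standard generators
for the handles between the two curves. Since
$L(c)\equiv-\frac12(c+2)$ modulo $F^4$, repeated use of \eqref{eq_commutator}
gives
\[
L(c_1)-L(c_2)\equiv\lambda\Bigl(\sum_i[u_i]\wedge[v_i]\wedge[\gamma]\Bigr)
\pmod{F^4}.
\]
The sum is $\tau(t_{c_1}t_{c_2}^{-1})$ by \cite[Lemma 4B]{Jo}, with the sign
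convention of \cite{T3}. The same computation with $\gamma=1$ gives $L(c)\in F^4$
for a separating curve $c$, in agreement with $\tau(t_c)=0$.
\end{proof}

\end{document}
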